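# Generic multiple Wiener–Itô integrals of a Gaussian vector are determined by their laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension $n\ge3$ and every order $d\ge3$, the law of the multiple Wiener–Itô integral $I_d(f)$ determines the kernel $f\in(\mathbb R^n)^{\odot d}$ up to an orthogonal transformation, provided $f$ lies outside a proper algebraic subset. The same holds for homogeneous forms and for general polynomials of a Gaussian vector. This solves, for generic polynomials, an inverse problem that goes back to Grünbaum (1975). We also prove, with no genericity assumption, that polynomial images of finite-dimensional Gaussian vectors with the same moments have the same law, although such laws are typically moment-indeterminate. As applications we obtain finite moment theorems with rates, and we show that moment-independent polynomials of a Gaussian vector are independent.

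## 1. Introduction

Let $X$ be a standard Gaussian vector in $\mathbb R^n$, and let $f\in(\mathbb R^n)^{\odot d}$ be a symmetric tensor. The multiple Wiener–Itô integral $I_d(f)$ is a polynomial of degree $d$ in $X$, and its law does not change when an orthogonal transformation is applied to $f$. How much of $f$ can be recovered from this law? In order two the answer is classical, because the cumulants of $I_2(f)$ are multiples of the power sums of the eigenvalues of $f$.

**Theorem 1.1 (classical).** *For $f,g\in(\mathbb R^n)^{\odot 2}$ the following are equivalent:*

*(a) $f$ and $g$ differ by an orthogonal transformation;*

*(b) $I_2(f)$ and $I_2(g)$ have the same law;*

*(c) $I_2(f)$ and $I_2(g)$ have the same moments.*

For $d\ge3$ there is no spectral theorem, and both (b)⇒(a) and (c)⇒(b) are in doubt.

The first implication was examined by Grünbaum [11] for cubic forms in two variables, and he found that it can fail. For instance, polar coordinates show that
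$$X_1(X_1^2+X_2^2)\overset{\rm law}{=}X_1^3-3X_1X_2^2. \tag{1.1}$$
Chen, Li, Li and Zhang [6] suggested that such examples are pathological. They proved identifiability for randomly perturbed polynomial maps that have many output coordinates and are quadratic or of low rank. Recently, Assaad [1] showed that every polynomial is determined, up to an orthogonal transformation, by its joint moments at several *correlated* Gaussian vectors. To our knowledge, generic uniqueness from the law of a single polynomial was not known for general $n$ in any degree $d\ge3$.

The second implication is in doubt because Gaussian polynomials of high degree are typically not determined by their moments among all laws; see Berg [3] and Slud [20]. The same obstacle separates the two notions of independence in the following result from [17].

**Theorem 1.2 (Nourdin–Rosiński).** *Suppose that vectors $(F_{1,k},\dots,F_{r,k})$ of multiple integrals of fixed orders converge in law to $(U_1,\dots,U_r)$. The $U_i$ are moment-independent, meaning that all their mixed moments factor, if and only if $\operatorname{Cov}(F_{i,k}^2,F_{j,k}^2)\to0$ for $i\ne j$. If each $U_i$ is determined by its moments, this is equivalent to independence.*

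Nourdin, Nualart and Peccati [15] removed the determinacy assumption, using the fact that each component lies in a single chaos. For general random variables, moment-independence does not imply independence [4].

In this paper we extend Theorem 1.1 to all degrees. Theorem 3.1 shows that (a), (b) and (c) remain equivalent for every kernel outside a proper algebraic subset. It also covers homogeneous forms and general polynomials. Theorem 3.2 shows that (b) and (c) are equivalent for *all* polynomial maps of a finite-dimensional Gaussian vector. In both theorems finitely many moments suffice.

The idea behind Theorem 3.1 is as follows. The divergent series $\sum_k E[P(X)^k]t^k/k!$ is the formal expansion of $\int e^{tP(x)-|x|^2/2}dx$ at the critical point near the origin. For small $t$, the other critical points lie near the complex eigendirections of the leading tensor of $P$. The differential equation satisfied by the series retains these points, and it determines the eigenvectors up to a linear map.

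The paper is organized as follows. Section 2 fixes notation and proves four lemmas. Section 3 contains the two main theorems. Section 4 applies them to convergence in law and to asymptotic independence.

## 2. Preliminaries

We refer to [16] for Gaussian analysis and to [5] for semialgebraic sets. Throughout, $d\ge3$ and $\mu=(d-1)^n$. We write $x\cdot y=\sum x_iy_i$ on $\mathbb C^n$, and $R_k$ for the homogeneous part of degree $k$ of a polynomial $R$. We consider three spaces of real polynomials on $\mathbb R^n$:

- $\mathcal P_d$, all polynomials of degree at most $d$;
- $\mathcal F_d$, the forms (homogeneous polynomials) of degree $d$;
- $\mathcal H_d$, the span of the Hermite polynomials $H_d(u\cdot x)$, $|u|=1$.

For $P\in\mathcal H_d$ we have $P(X)=I_d(f)$, where $P_d(x)=\langle f,x^{\otimes d}\rangle$. The map $P\mapsto P_d$ is a linear bijection $\mathcal H_d\to\mathcal F_d$. It is defined over $\mathbb Q$ and commutes with $O(n)$.

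We shall use the following standard facts.

**(F1)** (Bézout; [10], Section 12.3.) Over an algebraically closed field, $n$ equations of degree at most $d-1$ in $n$ unknowns have at most $\mu$ isolated solutions. If they have $\mu$, these solutions are simple, and the parts of degree $d-1$ have no common zero except $0$.

**(F2)** (Regular sequences; [9], Chapter 17.) If $\nabla P_d$ vanishes only at $0\in\mathbb C^n$, then $\mathbb C[x]/(\nabla P_d)$ has dimension $\mu$. Every polynomial vector $a$ with $a\cdot\nabla P_d=0$ then equals $\omega\nabla P_d$ for a skew-symmetric polynomial matrix $\omega$.

**(F3)** The $O(n)$-invariant polynomial functions on each of our three spaces form a finitely generated algebra that separates orbits. They are also invariant under $O(n,\mathbb C)$. Hence real polynomials that are equivalent under $O(n,\mathbb C)$ are equivalent under $O(n)$.

**(F4)** Given $n,d,r$, there is $K$ such that two polynomial maps $\mathbb R^n\to\mathbb R^r$ of degree at most $d$ whose Gaussian moments agree up to order $K$ have all their moments equal. This is Hilbert's basis theorem, since moments are polynomials in the coefficients; compare [2].

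Define the set of normalized eigenvectors
$$\Gamma_P=\{\xi\in\mathbb C^n:\nabla P_d(\xi)=\xi\}.$$
It contains $0$, and Euler's identity gives $\xi\cdot\xi=d\,P_d(\xi)$ on it.

Suppose that $\Gamma_P$ has exactly $\mu$ points. By (F1) and (F2), we can fix monomials $e_1,\dots,e_\mu$, of degrees $d_1,\dots,d_\mu$, that form a basis of $\mathbb C[x]/(\nabla P_d)$. They include all monomials of degree less than $d-1$. Every form $R$ of degree $k$ can be written as
$$R=\sum_{d_j=k}c_je_j+a\cdot\nabla P_d, \tag{2.1}$$
where the components of $a$ are forms of degree $k-d+1$.

**Lemma 2.1.** *Suppose that $|\Gamma_P|=\mu$.*

*(i) The $e_j$ restrict to a basis of the functions on $\Gamma_P$.*

*(ii) A form of degree less than $d$ that vanishes on $\Gamma_P$ is zero.*

*(iii) If $d\ge4$, a form of degree $d$ that vanishes on $\Gamma_P$ equals $(\omega x)\cdot\nabla P_d$ for a constant skew-symmetric matrix $\omega$.*

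*Proof.* On $\Gamma_P$, the last term of (2.1) equals $a\cdot x$, which has degree $k-d+2<k$. By induction, the $\mu$ monomials $e_j$ span the functions on $\Gamma_P$. This proves (i).

In (ii) and (iii) the form $a\cdot x$ has degree less than $d-1$, so it is a combination of $e_j$'s of degree less than $k$. By (i), all $c_j$ vanish and $a\cdot x=0$. In (ii) the vector $a$ is constant, hence zero. In (iii) it is linear, hence given by a skew-symmetric matrix. ∎

For a polynomial $R$, define the formal power series
$$\langle R\rangle=\sum_{k\ge0}E[R(X)P(X)^k]\frac{t^k}{k!},\qquad Z=\langle1\rangle .$$
Thus $Z$ encodes the moments of $P(X)$, and $\partial_t\langle R\rangle=\langle PR\rangle$. We always write $s=1/t$. For every polynomial vector $a$, Gaussian integration by parts gives
$$\langle a\cdot\nabla P\rangle=s\langle a\cdot x\rangle-s\langle\operatorname{div}a\rangle . \tag{2.2}$$

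Put $m=\mu$ if $d$ is odd, and $m=(\mu+1)/2$ if $d$ is even. In the second case $\Gamma_P=-\Gamma_P$, so exactly $m$ of the $e_j$ are even, and we list these first. Set $e=(e_1,\dots,e_m)^T$, $z_j=\langle e_j\rangle$ and $z=(z_1,\dots,z_m)^T$.

**Lemma 2.2.** *Let $P$ belong to $\mathcal H_d$ or $\mathcal F_d$, with $|\Gamma_P|=\mu$. Let $R$ have degree at most $k$, and suppose that $R$ is even if $d$ is even. Then $\langle R\rangle=\sum_{j\le m}b_j(s)z_j$ for polynomials $b_j$ with the following properties.*

*(1) The limits $\beta_j=\lim_{\sigma\to\infty}\sigma^{d_j-k}b_j(\sigma^{d-2})$ are finite, and $R_k=\sum\beta_je_j$ on $\Gamma_P$.*

*(2) $R=\sum b_j(0)e_j$ at every complex critical point of $P$.*

*(3) If $P\in\mathcal F_d$ and $R$ is a form of degree $k$, every power $s^l$ occurring in $b_j$ satisfies $ld+d_j\ge k$.*

*Proof.* Apply (2.1) to $R_k$. Then $R=\sum c_je_j+a\cdot\nabla P+R'$ with $\deg R'<k$. By (2.2),
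$$\langle R\rangle=\sum c_jz_j+s\langle a\cdot x\rangle-s\langle\operatorname{div}a\rangle+\langle R'\rangle .$$
The last three polynomials have degrees at most $k-d+2$, $k-d$ and $k-1$, and they are even when $d$ is even. Apply the induction hypothesis to each of them. Only $a\cdot x$ contributes to the limits in (1), and it equals $a\cdot\nabla P_d$ on $\Gamma_P$. Only $R'$ contributes at $s=0$, which gives (2). In (3) we have $R'=0$, and the factor $s$ increases $ld$ by $d$. ∎

Let $x_P(t)\in t\,\mathbb R[[t]]^n$ be the unique formal solution of $x=t\nabla P(x)$. The proof of the next lemma is a $p$-curvature computation, in the spirit of Katz [12].

**Lemma 2.3.** *If $P,Q\in\mathcal P_d$ have the same Gaussian moments, then $P(x_P(t))=Q(x_Q(t))$.*

*Proof.* Let $\mathcal R\subset\mathbb R$ be the ring generated by the coefficients of $P$ and $Q$. Put $\Lambda(R)=\langle R\rangle/Z$, extended linearly in $t$. Then $\Lambda(1)=1$, and (2.2) gives
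$$\Lambda(x_iR)=\Lambda(\partial_iR)+t\Lambda(R\,\partial_iP).$$
Induction on the power of $t$, and then on the degree of a monomial, shows that $\Lambda$ maps $\mathcal R[t,x]$ into $\mathcal R[[t]]$.

Let $\mathcal R\to\mathbb F$ be a homomorphism to a field of characteristic $p>d$, and reduce $\Lambda$ along it. The reduced functional vanishes on the range of $\partial_i+g_i$, where $g_i=t\partial_iP-x_i$. On $\mathbb F[t,x]$, Jacobson's formula gives
$$(\partial_i+g_i)^p=\partial_i^p+g_i^p+(\partial_i^{p-1}g_i)=g_i^p .$$
Hence $\Lambda$ vanishes on the ideal $(g_1^p,\dots,g_n^p)$.

Iterating $x=t\nabla P(x)$ shows that $P(x)\equiv P(x_P(t))$ modulo $(g_1,\dots,g_n,t^N)$ for every $N$. Raise this congruence to the power $p$ and apply $\Lambda$. We obtain
$$\Lambda(P^p)=P(x_P(t))^p\quad\text{in }\mathbb F[[t]].$$
The left side is the reduction of $Z^{(p)}/Z$, which is the same series for $P$ and $Q$. Therefore $P(x_P)-Q(x_Q)$ reduces to zero.

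Suppose this difference had a nonzero coefficient $c$. Any residue field of the finitely generated ring $\mathcal R[1/(c\,d!)]$ is finite and has characteristic greater than $d$, and $c$ is nonzero in it. This is a contradiction. ∎

The last lemma is a version of the relative Watson lemma of Malgrange and Ramis [13].

**Lemma 2.4.** *Let $\lambda>1$, and let $\Phi$ be $C^1$ on $\mathbb H=\{\operatorname{Re}w\ge0\}$. Suppose that, for some $c>0$,*
$$|\Phi(w)|\le Ce^{-c|w|},\qquad|\bar\partial\Phi(w)|\le Ce^{-c|w|^\lambda}.$$
*Then on each sector $|\arg w|\le\alpha<\pi/2$ we have $|\Phi(w)|\le C'e^{-c'|w|^\lambda}$ with $c'>0$.*

*Proof.* For $\operatorname{Re}w\ge1$ and $|a|<c$, the Cauchy–Pompeiu formula gives
$$e^{aw}\Phi(w)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{iay}\Phi(iy)}{w-iy}\,dy+\frac1\pi\int_{\mathbb H}\frac{e^{a\eta}\,\bar\partial\Phi(\eta)}{w-\eta}\,dA(\eta).$$
Both sides are holomorphic in $a$ on the strip $|\operatorname{Im}a|<c$, so the identity holds for all $a>0$. By Young's inequality, the right side is at most $C_1\exp(C_1a^{\lambda/(\lambda-1)})$ in modulus. Take $a=\varepsilon|w|^{\lambda-1}$ with $\varepsilon$ small. ∎

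Finally, we quote a theorem of Nilsson [14]. It is a case of the regularity of the Gauss–Manin connection [7], the sphere being a compact cycle in a complex quadric. It is needed only for Theorem 3.2.

**Theorem 2.5 (Nilsson).** *Let $R(w,x)$ be a rational function on $\mathbb C^2\times\mathbb C^n$ whose denominator does not vanish on $\{w_0\}\times S^{n-1}$. Put $G(w)=\int_{S^{n-1}}R(w,\omega)\,d\omega$ near $w_0$. There is a polynomial $\Delta\ne0$ such that $G$ continues analytically along every path in $\{\Delta\ne0\}$. On each simply connected semialgebraic subset of $\{\Delta\neq0\}$, each branch satisfies*
$$|G(w)|\le C\big(1+|w|+|\Delta(w)|^{-1}\big)^N$$
*for some constants $C$ and $N$.*

## 3. The main results

The first theorem concerns the inverse problem.

**Theorem 3.1.** *Let $n,d\ge3$, and let $V$ be one of the spaces $\mathcal H_d$, $\mathcal F_d$, $\mathcal P_d$. There are a proper algebraic subset $\mathcal N\subset V$ and an integer $K$ such that, for every $P\in V\setminus\mathcal N$ and every $Q\in V$, the following are equivalent:*

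*(a) $Q=P\circ A$ for some $A\in O(n)$;*

*(b) $P(X)$ and $Q(X)$ have the same law;*

*(c) $E[P(X)^k]=E[Q(X)^k]$ for $k=1,\dots,K$.*

The second concerns the moment problem, and it has no exceptional set.

**Theorem 3.2.** *Let $n,r\ge1$, and let $P,Q:\mathbb R^n\to\mathbb R^r$ be polynomial maps. If $P(X)$ and $Q(X)$ have the same mixed moments, then they have the same law. It suffices that the moments agree up to an order $K$ depending only on $n$, $r$ and the degrees.*

**Remarks 3.3.**

(1) The exceptional set in Theorem 3.1 cannot be removed, as (1.1) shows. There are also examples inside a chaos. The determinant of a $3\times3$ standard Gaussian matrix has the law of a product $N\chi_2\chi_3$ of independent normal and chi variables, and $\chi_2\chi_3$ has the law of $\chi_4^2/2$. It therefore has the law of $\frac12x\cdot h(w)$, where $(x,w)$ is standard Gaussian in $\mathbb R^3\times\mathbb R^4$ and $h$ is the quadratic Hopf map, for which $|h(w)|=|w|^2$. Both polynomials lie in the third chaos, but they depend on nine and seven variables respectively.

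(2) Both theorems are finite-dimensional, and we make no claim for kernels on an infinite-dimensional space. In Theorem 3.1, $P$ and $Q$ belong to the same space $V$. In Theorem 3.2 the two maps may use different numbers of variables, since unused variables can be added. Our value of $K$ is not explicit.

(3) Recovering a polynomial from the low-degree part of its Jacobian algebra is the strategy of Donagi's generic Torelli theorem [8]. The reduction in Lemma 2.2 is the usual one for Brieskorn lattices; see [19], and [1] for Gaussian integrals. The proof of Theorem 3.2 follows the pattern of the uniqueness of multisums [13].

*Proof of Theorem 3.1 for $V=\mathcal H_d$ and $V=\mathcal F_d$.* Choose $K$ by (F4). Only (c)⇒(a) needs proof, and under (c) all moments agree. The proof is divided into five steps.

**Step 1: generic properties.** Call $P\in V$ *transcendental* if the coefficients of $P_d$ are algebraically independent over $\mathbb Q$, and let $\mathbb K$ be the field they generate. Almost every $P$ is transcendental. We claim that every such $P$ has the following properties.

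- **(G1)** $|\Gamma_P|=\mu$, and $P_d$ takes $m$ distinct values on $\Gamma_P$.
- **(G2)** If $V=\mathcal H_d$, then $P$ has at least $m$ distinct complex critical values.
- **(G3)** If $\chi_P(y)=\prod_{\lambda\in P_d(\Gamma_P)}(y-\lambda)$, then $\chi_P(y)/y$ is irreducible in $\mathbb K[y]$.

Conditions (G1) and (G2) define constructible subsets of $V\otimes\mathbb C$, defined over $\mathbb Q$. It suffices to show that each has nonempty interior, since it then contains a nonempty Zariski open set defined over $\mathbb Q$.

For $P_d=\sum x_i^d$, the set $\Gamma_P$ consists of $\mu$ simple points, and these move analytically with $P_d$. The function $(1-d/2)P_d(\xi)=P_d(\xi)-\xi\cdot\xi/2$ is a critical value, so its derivative in the direction of a form $R$ is $R(\xi)$. Hence two branches $\xi,\xi'$ can have identically equal values only if $\xi^{\otimes d}=\xi'^{\otimes d}$. This means that $\xi'=\omega\xi$ with $\omega^d=1$. If $\xi\ne0$, the equation defining $\Gamma_P$ also gives $\omega^{d-2}=1$. So either $\omega=1$, or $\omega=-1$ and $d$ is even. This proves (G1).

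For (G2), start from $\sum_iH_d(x_i)$, which has $\mu$ real nondegenerate critical points. As before, the critical values at two of them, $a$ and $a'$, can remain identically equal only if $H_d(u\cdot a)=H_d(u\cdot a')$ for all unit vectors $u$. Homogenize this identity in $u$ and restrict it to the complex cone $u\cdot u=0$. On this cone, $(u\cdot a)^d=(u\cdot a')^d$. Since $n\ge3$, the cone is irreducible and spans $\mathbb C^n$. Hence $a'$ is $a$ times a root of unity, and so $a'=\pm a$. If $d$ is odd and $a'=-a$, then $H_d(u\cdot a)\equiv0$, so $a=0$. This proves (G2).

Finally, $\{(P,\xi):\xi\ne0,\ \nabla P_d(\xi)=\xi\}$ is a bundle of affine spaces over $\mathbb C^n\setminus\{0\}$, and is therefore irreducible. Consequently the points of $\Gamma_P\setminus\{0\}$ are conjugate over $\mathbb K$. This proves (G3).

**Step 2: the differential equation of the moment series.** Assume first only (G1). Since $Z^{(k)}=\langle P^k\rangle$, Lemma 2.2 gives a polynomial matrix $B_P$ with
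$$(Z,Z',\dots,Z^{(m-1)})^T=B_P(s)\,z. \tag{3.1}$$
Index its rows by $0\le k<m$. The matrix $U_P=\lim_{\sigma\to\infty}\big(\sigma^{d_j-kd}B_{P,kj}(\sigma^{d-2})\big)$ satisfies
$$\big(P_d(\xi)^k\big)_{0\le k<m}=U_P\,e(\xi),\qquad\xi\in\Gamma_P. \tag{3.2}$$
By (G1) and the Vandermonde determinant, $U_P$ is invertible. Hence $B_P$ is invertible over $\mathbb C(s)$.

Now apply Lemma 2.2 to $P^m$, and eliminate $z$ by (3.1). We obtain an operator
$$L_P=\partial_t^m+\sum_{k<m}\alpha_k(s)\,\partial_t^k,\qquad\alpha_k\in\mathbb C(s),$$
with $L_PZ=0$. The limits $a_k=\lim_{\sigma\to\infty}\sigma^{(k-m)d}\alpha_k(\sigma^{d-2})$ are finite, and $y^m+\sum a_ky^k$ vanishes on $P_d(\Gamma_P)$. This polynomial is therefore $\chi_P$.

Give a term $\alpha(s)\partial_t^k$ the weight $(d-2)\deg\alpha+kd$, where $\alpha(s)\sim c\,s^{\deg\alpha}$ at infinity. Define the *symbol* of an operator as the sum of the monomials $cy^k$ over its terms of greatest weight. Thus $L_P$ has symbol $\chi_P$. Differentiation in $t$ raises the weight of a rational function by at most $d-2$, which is less than $d$. It follows that the symbol of a product is the product of the symbols.

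We claim that, *if $P$ is transcendental, then $Z,\dots,Z^{(m-1)}$ are linearly independent over $\mathbb C(s)$.*

Let $L=\sum_{k\le r}\gamma_k(s)\partial_t^k$ be the monic operator of least order that annihilates $Z$. Its coefficients lie in $\mathbb K(s)$, because $Z\in\mathbb K[[t]]$. Euclidean division gives $L_P=L'L$. So the symbol $\chi\in\mathbb K[y]$ of $L$ divides $\chi_P$. The degree of a symbol is at most the order of the operator, and $\deg\chi_P=m$. Hence $\deg\chi=r$, and $\gamma_k$ has weight at most $(r-k)d$.

We have $\gamma_0=-\sum_{k\ge1}\gamma_kZ^{(k)}/Z$, and each $Z^{(k)}/Z$ is a power series in $t$. So $\gamma_0$ has weight at most $(r-1)d$, and therefore $\chi(0)=0$. By (G3), either $r=m$ or $r=1$.

If $r=1$, then $Z'/Z$ is a rational function with no pole at $t=0$, and so $Z$ converges. Then $E\cosh(cP(X))<\infty$ for some $c>0$, which is impossible in degree $d\ge3$. The claim follows.

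**Step 3: comparing two polynomials.** Let $P$ be transcendental. Let $Q\in V$ satisfy (G1) and have the same moments as $P$. Denote the objects attached to $Q$ by $\tilde e_j,\tilde d_j,\tilde z_j$.

By Step 2, $L_P=L_Q$, and so $P_d(\Gamma_P)=Q_d(\Gamma_Q)$. Moreover, $z$ and $\tilde z$ are bases of the same vector space over $\mathbb C(s)$, and
$$z=T(s)\tilde z,\qquad T=B_P^{-1}B_Q .$$
By the definitions of $U_P$ and $U_Q$,
$$\lim_{\sigma\to\infty}\sigma^{\tilde d_j-d_i}T_{ij}(\sigma^{d-2})=T^\infty_{ij},\qquad\text{where }T^\infty=U_P^{-1}U_Q. \tag{3.3}$$

We claim that *$T$ is a polynomial in $s$.* By Lemma 2.2, $\partial_tz=M_Pz$ and $\partial_t\tilde z=M_Q\tilde z$ for matrices $M_P,M_Q$ that are polynomial in $s$. Hence
$$\partial_tT=M_PT-TM_Q. \tag{3.4}$$
This linear equation has no singular point in $0<|t|<\infty$. So the rational matrix $T$ is a Laurent polynomial, and it remains to exclude negative powers of $s$.

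Suppose that $V=\mathcal H_d$. By Lemma 2.2(2), $(P(a)^k)_{k<m}=B_P(0)e(a)$ at every critical point $a$ of $P$. By (G2), $B_P(0)$ is invertible. So $T$ has no pole at $s=0$.

Suppose that $V=\mathcal F_d$. Formula (2.2) with $a=e_ix$ reads
$$d\cdot t\,\partial_tz_i=-(n+d_i)z_i+\langle(x\cdot x)e_i\rangle .$$
Thus $d\cdot tM_P=-\operatorname{diag}(n+d_i)+N_P$, where $N_P$ is the matrix expressing the last term. The same holds for $Q$.

Define the *level* of a term $s^l$ in a matrix entry as $ld$, plus the degree of the monomial indexing its column, minus the degree of the monomial indexing its row. Levels add under matrix multiplication. By Lemma 2.2(3), all terms of $N_P$ and $N_Q$ have level at least $2$. Writing $T^{(l)}$ for the coefficient of $s^l$, we get from (3.4)
$$-(ld+\tilde d_j-d_i)\,T^{(l)}_{ij}=(N_PT-TN_Q)^{(l)}_{ij}.$$
For a nonzero term of $T$ of least level, the right side vanishes, so this least level is $0$. Every term of $T$ therefore satisfies $ld+\tilde d_j\ge d_i$. By (3.3), it also satisfies $l(d-2)+\tilde d_j\le d_i$. Subtracting gives $l\ge0$, and the claim is proved.

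Since $T$ is a polynomial, (3.3) forces $T^\infty_{ij}=0$ whenever $\tilde d_j>d_i$. Combining this with (3.2), we obtain
$$e_i(\xi)=\sum_{\tilde d_j\le d_i}T^\infty_{ij}\,\tilde e_j(\eta)\qquad\text{whenever }\xi\in\Gamma_P,\ \eta\in\Gamma_Q,\ P_d(\xi)=Q_d(\eta). \tag{3.5}$$
Taking $\xi=\eta=0$ shows that the right side has no constant term when $d_i>0$.

**Step 4: the orthogonal transformation.** We first find a complex matrix $A$ such that
$$A\eta\in\Gamma_P\quad\text{and}\quad P_d(A\eta)=Q_d(\eta)\qquad\text{for all }\eta\in\Gamma_Q. \tag{3.6}$$
If $d$ is odd, this is (3.5) for the linear monomials.

If $d$ is even, (3.5) for the quadratic monomials gives $\xi\xi^T=q(\eta)$, where $q(y)$ is a symmetric matrix of quadratic forms. By Lemma 2.1(ii), the matrices $\xi\xi^T$ span all symmetric matrices, and hence so do the values of $q$.

We claim that $q(y)$ has rank at most one for every $y$. Its $2\times2$ minors are quartic forms that vanish on $\Gamma_Q$. If $d\ge6$, they are zero by Lemma 2.1(ii).

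Let $d=4$, and suppose that $\beta(y)=q(y)u\wedge q(y)v$ is not identically zero for some $u,v\in\mathbb C^n$. By Lemma 2.1(iii), $\beta(y)=b(y,\nabla Q_4(y))$ for a skew-symmetric bilinear map $b$ with values in $\bigwedge^2\mathbb C^n$. Each component of $q(y)u\wedge b(y,y')$ has the form $a(y)\cdot y'$, where $a$ is cubic and
$$a(y)\cdot\nabla Q_4(y)=0,\qquad a(y)\cdot y=0 .$$
By (F2), the first relation gives $a=\omega\nabla Q_4$ with $\omega$ constant. The second is then a relation with linear coefficients among the cubics $\partial_iQ_4$, so (F2) gives $\omega=0$. Thus $q(y)u\wedge b(y,y')=0$, and the same holds with $v$ in place of $u$.

For generic $y,y'$, the bivector $b(y,y')$ is therefore a nonzero multiple of $\beta(y)$. By skew-symmetry it is also a multiple of $\beta(y')$. Hence $q(y)u$ stays in a fixed plane. This is impossible, because these vectors span $\mathbb C^n$ and $n\ge3$. The claim follows.

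By unique factorization, $q=g\,hh^T$ for a form $g$ and a vector of forms $h$. The vector $h$ is not constant, since the values of $q$ span all symmetric matrices. So $h$ is linear and $g$ is constant, that is, $q(y)=(Ay)(Ay)^T$. Then $A\eta=\pm\xi$, which gives (3.6).

By (3.6) and Euler's identity, the forms
$$Ay\cdot Ay-y\cdot y$$
vanish on $\Gamma_Q$, so $A^TA=I$ by Lemma 2.1(ii). For $\eta\in\Gamma_Q$ we then have
$$\nabla(P_d\circ A)(\eta)=A^TA\eta=\eta=\nabla Q_d(\eta).$$
Lemma 2.1(ii) now gives $Q_d=P_d\circ A$. By (F3) we may take $A\in O(n)$, and then $Q=P\circ A$.

**Step 5: removing the assumption on $Q$.** Let $\mathcal E\subset V$ be the set where (G1) fails. It is semialgebraic and $O(n)$-invariant, and it has empty interior. Let $\pi$ be the map given by generators of the invariants in (F3), and put $D=\dim\pi(V)$. The set $\pi(\mathcal E)$ has empty interior in $\pi(V)$, so its dimension is less than $D$. The map $\mathbf m$ given by the first $K$ moments factors through $\pi$. Hence $\dim\mathbf m(\mathcal E)<D$.

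Choose a transcendental $P$ at which both $\mathbf m$ and $\pi$ have maximal rank. Condition (G1) holds near $P$, so by Step 4 their fibres through $P$ coincide near $P$. The maximal rank of $\mathbf m$ is therefore $D$. It follows that $\mathbf m$ maps every nonempty open ball onto a set of dimension $D$. So the semialgebraic set $\mathbf m^{-1}(\mathbf m(\mathcal E))$ has empty interior, and hence measure zero.

The set of $P$ for which (c)⇒(a) fails for some $Q$ is semialgebraic. By Step 4, its transcendental elements lie in $\mathbf m^{-1}(\mathbf m(\mathcal E))$. It thus has measure zero, and so it lies in a proper algebraic subset. ∎

*Proof of Theorem 3.1 for $V=\mathcal P_d$.* Here we use the whole critical curve
$$\mathcal C=\{(s,x)\in\mathbb C^{1+n}:\nabla P(x)=sx\}.$$
Outside a proper algebraic subset of $V$, the following hold:

- $|\Gamma_P|=\mu$;
- $P$ has $\mu$ nondegenerate complex critical points, with distinct critical values;
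- $0$ is a regular value of $(s,x)\mapsto\nabla P(x)-sx$.

The first two are proved as in Step 1, noting that $\mathcal P_d$ separates points. The third is a constructible condition, and by Sard's theorem it holds for almost every choice of the linear part of $P$. Fix such a $P$, so that $\mathcal C$ is a smooth affine curve.

By (2.1) and induction on the degree, every regular function on $\mathcal C$ can be written as $\sum_{j\le\mu}b_j(s)e_j(x)$. Call the largest value of $(d-2)\deg b_j+d_j$ its weight $w$. For each $\xi\in\Gamma_P$, the implicit function theorem gives a branch of $\mathcal C$ of the form
$$s=\sigma^{d-2},\qquad x=\sigma(\xi+o(1)),\qquad\sigma\to\infty .$$
By Lemma 2.1(i), a function of weight $w$ grows like $\sigma^w$ on at least one of these branches. We draw three conclusions.

(α) Bounded regular functions are constant. So $\mathcal C$ is connected, and hence irreducible.

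(β) A regular function bounded by $C(1+|s|)^{1/(d-2)}$ is a linear combination of $1,s,x_1,\dots,x_n$.

(γ) No nonzero polynomial in $x$ of degree less than $d$ vanishes on $\mathcal C$. Indeed, its leading form would vanish on $\Gamma_P$, contrary to Lemma 2.1(ii).

The substitution $s=1/t$, $x=x_P(t)$ embeds the function field $\mathbb L$ of $\mathcal C$ in $\mathbb C((t))$. We have $[\mathbb L:\mathbb C(s)]\le\mu$. For $s$ near $0$, the function $P$ takes $\mu$ distinct values on the fibre of $\mathcal C$ over $s$. Therefore $P(x_P)$ generates $\mathbb L$ over $\mathbb C(s)$, and the degree is exactly $\mu$.

Let $Q\in\mathcal P_d$ have the same moments as $P$, and put $y=x_Q(t)$. This is a simple solution of $\nabla Q(y)=sy$. So it is algebraic over $\mathbb C(s)$, and its conjugates are simple solutions as well. By (F1), the field $\mathbb C(s,y)$ has degree at most $\mu$. By Lemma 2.3, it contains $Q(y)=P(x_P)$. Hence $\mathbb C(s,y)=\mathbb L$.

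There are thus $\mu$ conjugate solutions, and (F1) shows that $\nabla Q_d$ vanishes only at $0$. The equation $\nabla Q(y)=sy$ then implies $|y|\le C(1+|s|)^{1/(d-2)}$. So the rational functions $y_i$ have no poles on $\mathcal C$, and (β) gives $y=Ax+b+cs$. Since $x_P$ and $x_Q$ both lie in $t\,\mathbb C[[t]]^n$, we get $b=c=0$.

Differentiating $P(x_P)=Q(x_Q)$ in $t$ gives $x_P\cdot x_P'=x_Q\cdot x_Q'$. Hence $x\cdot x=Ax\cdot Ax$ on $\mathcal C$, and $A^TA=I$ by (γ). On $\mathcal C$ we now have
$$\nabla(Q\circ A)=sA^TAx=\nabla P .$$
By (γ), this holds identically. Also $P(0)=Q(0)$, by Lemma 2.3 at $t=0$. Thus $Q\circ A=P$, and (F3) completes the proof. ∎

*Proof of Theorem 3.2.* The last assertion follows from the first and (F4). By the Cramér–Wold device we may assume that $r=1$. Let $d\geq 3$ bound both degrees, and put
$$G(z,\rho)=(2\pi)^{-n/2}\rho^{n-1}\int_{S^{n-1}}\Big(\frac1{z-P(\rho\omega)}-\frac1{z-Q(\rho\omega)}\Big)\,d\omega .$$
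The difference of the two Stieltjes transforms is $\int_0^\infty e^{-\rho^2/2}G(z,\rho)\,d\rho$. It suffices to show that this vanishes on a half-line in the upper half-plane. The proof is divided into three steps.

**Step 1: analytic continuation.** Let $\Delta(z,\rho)$ be given by Theorem 2.5. Write $z=e^{i\theta+\zeta}$ and $\rho=e^u$. By Puiseux's theorem, as $\operatorname{Re}\zeta\to\infty$ each zero of $\Delta(z,\cdot)$ either stays bounded or has the form $a\,e^{\kappa\zeta}(1+o(1))$, with $a\ne0$ and $\kappa>0$ rational. Choose $\theta\in(0,\pi)$ so that none of these constants $a$ is a positive real number.

Choose positive rationals $\kappa_1<\dots<\kappa_J$ that include all these exponents, with $\kappa_1<1/d$. Choose $b>0$ and $0<\delta<\pi/4$ so that $|\log|a||<b$ and $|\arg a|>\delta$ for each $a$. Let $\rho_0\ge1$ exceed the moduli of the bounded zeros by at least $1$.

For large $R$, let $\mathcal D$ be the set of $(\zeta,u)$ such that
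$$\operatorname{Re}\zeta\ge R,\qquad|\operatorname{Im}\zeta|\le\frac{\pi}{4\kappa_1},\qquad\operatorname{Re}u\ge\log\rho_0,\qquad|\operatorname{Im}u|\le\delta+\frac{\pi\kappa_J}{4\kappa_1},$$
and such that, for every $j$,
$$|\operatorname{Re}(u-\kappa_j\zeta)|\ge b\qquad\text{or}\qquad|\operatorname{Im}(u-\kappa_j\zeta)|\le\delta .$$
For fixed $\zeta$, the variable $u$ ranges over a chain of $J+1$ rectangular regions joined by $J$ narrow passages. The set $\mathcal D$ is a chain of convex sets in which only neighbours meet. So $\mathcal D$ and its sections are simply connected. By construction, $|\Delta|$ is bounded below on $\mathcal D$.

Hence $G$, given by its defining integral for real $\zeta$ and $u$, extends holomorphically to $\mathcal D$. Since the $\kappa_j$ are rational, $\mathcal D$ is a finite union of convex pieces that the map $(\zeta,u)\mapsto(z,\rho)$ sends homeomorphically onto semialgebraic sets. Theorem 2.5 gives
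$$|G|\le C|z|^N|\rho|^N\quad\text{on }\mathcal D. \tag{3.7}$$

Let $S(\zeta,u)=\int_0^{e^u}e^{-\rho^2/2}G(z,\rho)\,d\rho$. On $[0,\rho_0]$ we use the defining integral of $G$, which is holomorphic for large $|z|$. Beyond $\rho_0$ we follow any path in the section of $\mathcal D$. The function $S$ is holomorphic. Set
$$\Phi_j(\zeta)=S(\zeta,\kappa_j\operatorname{Re}\zeta-b)\quad(1\le j\le J),\qquad\Phi_{J+1}(\zeta)=S(\zeta,+\infty).$$
We shall prove by induction that, for $j\le J$ and some $c>0$,
$$|\Phi_j(\zeta)|\le C\exp(-c|z|^{2\kappa_j})\qquad\text{when }|\operatorname{Im}\zeta|\le\frac{\pi}{4\kappa_j}. \tag{3.8}$$

**Step 2: the case $j=1$.** Put $\rho_1=e^{-b}|z|^{\kappa_1}$. Since $\kappa_1d<1$, we have $|P|,|Q|\le|z|/2$ on the ball of radius $\rho_1$. By continuation in $\zeta$, the function $G$ is given by its defining integral for all real $\rho\le\rho_1$. Hence
$$\Phi_1(\zeta)=\sum_{k\ge0}z^{-k-1}E\big[(P(X)^k-Q(X)^k)\mathbf 1_{|X|\le\rho_1}\big].$$
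The terms with $k>\rho_1^2$ contribute $O(2^{-\rho_1^2})$.

For $1\le k\le\rho_1^2$, equality of the moments allows us to replace the ball by its complement, up to sign. Hypercontractivity gives $\|P(X)\|_{2k}\le C\rho_1^d\le|z|/2$, and likewise for $Q$. By the Cauchy–Schwarz inequality, these terms contribute $O(\mathbb P(|X|>\rho_1)^{1/2})$. This proves (3.8) for $j=1$.

**Step 3: the induction.** Assume (3.8) for some $j$, and let $|\operatorname{Im}\zeta|\le\pi/(4\kappa_j)$. Choose $\varphi$ with $|\varphi|\le\pi/4-\delta$ and $|\varphi-\kappa_j\operatorname{Im}\zeta|\le\delta$.

To compute $\Phi_{j+1}-\Phi_j$, start at $u=\kappa_j\operatorname{Re}\zeta-b$ and move vertically to height $\varphi$. Cross the $j$th passage horizontally, return to the real axis, and continue along it. On this path,
$$|\rho|\ge e^{-b}|z|^{\kappa_j}\qquad\text{and}\qquad\operatorname{Re}(\rho^2)\ge|\rho|^2\sin2\delta .$$
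By (3.7), $\Phi_{j+1}$ therefore satisfies the same bound as $\Phi_j$. In the variable $w=e^{2\kappa_j\zeta}$, this bound reads
$$|\Phi_{j+1}|\le Ce^{-c|w|}\qquad\text{for }\operatorname{Re}w\ge0\text{ and }|w|\text{ large}. \tag{3.9}$$

If $j<J$, then $\Phi_{j+1}$ fails to be holomorphic only through its real endpoint $\rho=e^{-b}|z|^{\kappa_{j+1}}$. So (3.7) gives $|\bar\partial\Phi_{j+1}|\le Ce^{-c|w|^\lambda}$, with $\lambda=\kappa_{j+1}/\kappa_j$. Multiply by a smooth cutoff that vanishes on a large disc and equals $1$ near infinity. Lemma 2.4, with $\alpha=\pi/(2\lambda)$, then gives (3.8) for $j+1$.

Finally, $\Phi_{J+1}$ is holomorphic and satisfies (3.9) on a half-plane. By the Phragmén–Lindelöf principle, it vanishes identically. For real $\zeta$, it is the difference of the two Stieltjes transforms. ∎

## 4. Applications

Below, $W_2$ denotes the quadratic Wasserstein distance between laws, and $\|P\|_2=E[|P(X)|^2]^{1/2}$.

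### 4.1. Finite moment theorems

The fourth moment theorem of Nualart and Peccati [18] reduces convergence to a Gaussian law to the convergence of two moments. In fixed dimension, finitely many moments suffice for every polynomial target. For a generic target they also give the exact rate.

**Theorem 4.1.**

*(1) Let $P,Q:\mathbb R^n\to\mathbb R^r$ be polynomial maps of degree at most $d$ with $\|P\|_2,\|Q\|_2\le M$. Let $\delta(P,Q)$ be the largest difference between their mixed moments of order at most $K$, with $K$ as in Theorem 3.2. Then*
$$W_2(P(X),Q(X))\le C\,\delta(P,Q)^\vartheta,$$
*where $C,\vartheta>0$ depend only on $n,d,r,M$.*

*(2) Let $V$ be as in Theorem 3.1, and let $P\in V$ lie outside a suitable proper algebraic subset. For $Q\in V$ with $\|Q\|_2\le M$, the three quantities*
$$\min_{A\in O(n)}\|Q-P\circ A\|_2,\qquad W_2(P(X),Q(X)),\qquad\delta(P,Q)$$
*are comparable, with constants depending only on $P$ and $M$.*

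*Proof.* (1) We use the Łojasiewicz inequality [5], as Assaad [1] does for correlated moments. It gives a pair $(P',Q')$ with $\delta(P',Q')=0$ and
$$\|P-P'\|_2+\|Q-Q'\|_2\le C\delta(P,Q)^\vartheta .$$
By Theorem 3.2, $P'(X)$ and $Q'(X)$ have the same law. The triangle inequality gives the bound.

(2) The first quantity bounds the second. The second bounds a constant multiple of the third, by the Cauchy–Schwarz inequality and hypercontractivity.

For the remaining bound, enlarge $\mathcal N$ by the set where the moment map $\mathbf m$ does not have maximal rank. By Theorem 3.1, the fibre of $\mathbf m$ through $P$ is the orbit of $P$. The constant rank theorem bounds the distance from $Q$ to this fibre by $C\delta(P,Q)$ when $Q$ is near $P$. By invariance, the same holds near the whole orbit. Away from the orbit, $\delta(P,Q)$ is bounded below by compactness. ∎

In particular, let $f\in(\mathbb R^n)^{\odot d}$ be generic and let $f_k\in(\mathbb R^n)^{\odot d}$. Then $I_d(f_k)\to I_d(f)$ in law if and only if the first $K$ moments converge. This happens if and only if suitable orthogonal transforms of the $f_k$ converge to $f$. Here we use that a tight sequence in a fixed chaos is bounded in $L^2$ ([17], Lemma 2.1).

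### 4.2. Independence and asymptotic independence

In Remarks 3.2(1) of [17], Nourdin and Rosiński discuss when moment-independence implies independence in the absence of determinacy. For polynomials of a Gaussian vector it always does, however many chaoses they involve.

**Corollary 4.2.** *Let $F_1,\dots,F_r$ be random vectors whose components are polynomials of degree at most $d$ in $X\in\mathbb R^n$. There is an integer $K$, depending only on $n$, $d$ and the dimensions of the vectors, such that $F_1,\dots,F_r$ are independent if and only if*
$$\varepsilon:=\max_{|\alpha_1|+\dots+|\alpha_r|\le K}\Big|E\prod_iF_i^{\alpha_i}-\prod_iE\,F_i^{\alpha_i}\Big|$$
*vanishes. If $E|F_i|^2\le M$ for all $i$, then*
$$W_2\big(\mathcal L(F_1,\dots,F_r),\ \mathcal L(F_1)\otimes\dots\otimes\mathcal L(F_r)\big)\le C\varepsilon^\vartheta,$$
*where $C,\vartheta>0$ depend only on $M$ and the parameters above. In particular, an $L^2$-bounded sequence of such families is asymptotically independent if and only if $\varepsilon\to0$.*

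*Proof.* Write $F_i=P_i(X)$, and let $X^1,\dots,X^r$ be independent copies of $X$. Apply Theorem 4.1(1) on $\mathbb R^{rn}$ to
$$(P_1(X^1),\dots,P_r(X^1))\qquad\text{and}\qquad(P_1(X^1),\dots,P_r(X^r)).$$
The necessity of $\varepsilon\to0$ follows from uniform integrability, by hypercontractivity. ∎
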